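\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tm}{\tilde m}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Ver}{\mathsf{Ver}}

\title{Fisher Markets with Satiation: Approximation without Money Clearing\\ and Hardness of Exact Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear Fisher market with satiation, every buyer has a limit on her utility and every seller has a limit on his earnings. Garg, Hoefer and Mehlhorn gave an FPTAS for equilibria of such markets under a hypothesis called \emph{money clearing}. They asked whether exact equilibria can be found efficiently, with or without this hypothesis, and whether their existence is {\sf NP}-hard to decide.

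We remove the hypothesis from the FPTAS. For every market, our algorithm returns an $\eps$-approximate equilibrium or correctly reports that no exact equilibrium exists.

We then prove two lower bounds for exact equilibria. Deciding existence is {\sf NP}-complete. In money-clearing markets, where an equilibrium always exists, no algorithm finds one in time $N^{o(\log N)}$ on inputs of length $N$. The latter result assumes the randomized exponential time hypothesis, together with subexponentially secure indistinguishability obfuscation and injective one-way functions. Both lower bounds extend to approximate equilibria when $\eps$ is given in binary.
\end{abstract}

\section{Introduction}

A Fisher market is one of the simplest models of price formation. Buyers with fixed budgets compete for divisible goods, and prices are in equilibrium when the bundles that the buyers choose add up to the supply. For linear utilities the model is well understood. Equilibria solve a convex program~\cite{EG59} and can be computed exactly in polynomial time~\cite{DPSV08,Orlin10}.

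Satiation can enter on either side of the market. A buyer with a \emph{utility limit} stops buying when she reaches it and keeps her remaining money. A seller with an \emph{earning limit} stops selling when he reaches it and keeps the rest of his good. Such limits describe budgets in advertising and revenue targets, and they arise in relaxations of the Nash social welfare problem~\cite{CG18,GHM}. Either kind of limit alone preserves convexity and polynomial-time solvability~\cite{Cole17,BGHM19}.

Garg, Hoefer and Mehlhorn~\cite{GHM} studied markets with both kinds. Here equilibria may fail to exist, and they may form a non-convex set. Their main algorithm is an FPTAS for \emph{money-clearing} markets, in which every group of buyers could spend all its money on goods that it values without exceeding the earning limits. For these markets they also placed exact computation in ${\sf PPAD}\cap{\sf PLS}$. They left open the complexity of deciding existence, and of finding an exact equilibrium in general markets and in money-clearing ones.

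In this paper we extend the FPTAS to all markets and answer the three questions. The answer to the last one is conditional on cryptographic assumptions. One should not expect {\sf NP}-hardness there, since the problem is total and its {\sf NP}-hardness would imply ${\sf NP}={\sf coNP}$.

\subsection{Contribution and Techniques}

\paragraph{An FPTAS for All Markets}
Our algorithm runs in time polynomial in the input length and $1/\eps$. It returns an $\eps$-approximate equilibrium in the sense of~\cite{GHM}, or it correctly reports that there is no exact equilibrium (Theorem~\ref{thm:fptas}). The algorithm of~\cite{GHM} lowers prices from a starting point that exists only under money clearing. We raise prices from below. After a slight reduction of demand, any exact equilibrium yields a price vector that the algorithm never passes.

\paragraph{Deciding Existence}
We show that markets can simulate a large class of optimization problems. The objective is a sum of efficiently computable smooth functions of single variables and of terms $-\gamma x_ux_v$ with $\gamma\ge0$. Every equilibrium of the simulating market gives an approximate stationary point, with exponentially small error. Buyers who never reach their limits generate convex functions, in which we can hide the values of any Boolean circuit. One satiated buyer per variable then cancels the convex quadratic that we added. The case of a single variable shows that deciding existence is {\sf NP}-complete (Theorem~\ref{thm:np}).

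\paragraph{Exact Equilibria in Money-Clearing Markets}
Our main lower bound is a reduction from \emph{Sink-of-Verifiable-Line}, the problem of finding the last state of a $T$-step computation whose states can be verified. We encode this problem in a money-clearing market whose size is $2^{O(\sqrt{\log T})}$ times a polynomial (Theorem~\ref{thm:svl}). Under the assumptions in the abstract, this excludes running time $N^{o(\log N)}$ (Corollary~\ref{cor:main}). In particular, $1/\eps$ cannot be replaced by $\log(1/\eps)$ in the running time of the FPTAS, even with money clearing.

The key step uses convex conjugation. Suppose that evaluating a function requires one jump of $L\tau$ steps along the line. We approximate it by an explicit function minus a multiple of the sum of eight convex functions. The conjugate of each of the eight requires only one jump of $\tau$ steps, because the earlier intermediate states are written in the digits of its argument. These states appear with both signs and cancel in the sum. After $d$ rounds we have $O(8^d)$ variables and have covered $L^d$ steps.

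\subsection{Related Work}

\paragraph{Market Equilibria}
To our knowledge, no hardness result was known for linear markets with both limits. The rule of raising the prices of a minimal overdemanded set is due to Demange, Gale and Sotomayor~\cite{DGS86}. For linear markets with \emph{chores}, exact computation was recently shown to be {\sf CLS}-complete by Liu et al.~\cite{Liu26} and by Kroer, Mehta and Nan~\cite{KMN26}. Two of our ingredients appear in~\cite{Liu26}: variables are encoded by price ratios close to one, and a chain of maximum--minimum gadgets approximates a square. Recursive networks of this kind go back to Zadeh~\cite{Zadeh73}. Disser and Skutella~\cite{DS} used them to prove {\sf NP}-hardness results for parametric flows. Giving geometrically decreasing weights to the gates of a circuit is a standard device in local search~\cite{SY91}.

\paragraph{Total Search Problems}
Sink-of-Verifiable-Line originates with Abbot, Kane and Valiant~\cite{AKV04}. Bitansky, Paneth and Rosen~\cite{BPR15} proved it hard using obfuscation, and our appendix adapts their argument. The closest lower bounds to ours concern Tarski fixed points. Chen et al.~\cite{CGLRY26} and Li et al.~\cite{LMYZ26} prove query lower bounds in which one more level of nested search costs a constant factor in the dimension. Our recursion has the same trade-off. Batziou, Fearnley, Hollender and Savani~\cite{BFHS26} use a relaxed form of Sink-of-Verifiable-Line to exclude polynomial-time algorithms for Tarski fixed points under cryptographic assumptions. These results are about general monotone maps, and they do not imply a lower bound for an explicitly given linear market.

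\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:fptas} gives the FPTAS. Sections~\ref{sec:networks} and~\ref{sec:market} develop the simulation. We apply it to existence in Section~\ref{sec:np} and to money-clearing markets in Section~\ref{sec:svl}. Section~\ref{sec:future} lists some questions, and the appendix contains the cryptographic argument.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markets and Equilibria}
A market has a set $B$ of $n$ buyers and a set $G$ of $m$ divisible goods, with one unit of each. Buyer $i$ has values $u_{ij}\ge0$, a budget $m_i>0$ and a utility cap $c_i>0$. The seller of good $j$ has an earning cap $d_j>0$. These numbers are integers, and $U$ is the largest of them. Rational data can be made integral by changing the units of money and utility. We delete buyers who value nothing and goods that nobody values.

For prices $p\ge0$, put $\lambda_i=\min\{p_j/u_{ij}: u_{ij}>0\}$. The goods attaining this minimum are the \emph{maximum bang-per-buck (MBB)} goods of $i$. The \emph{active budget}, \emph{optimal utility} and \emph{active price} are
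\[
m_i^a=\min(m_i,c_i\lambda_i),\qquad u_i^*=\min(c_i,m_i/\lambda_i),\qquad p_j^a=\min(p_j,d_j),
\]
where $u_i^*=c_i$ if $\lambda_i=0$.

\begin{definition}[\cite{GHM}]
An allocation $x\ge0$ and prices $p\ge0$ form an \emph{$\eps$-approximate equilibrium} if
\begin{enumerate}
\item[(E1)] every good satisfies $\sum_i x_{ij}\le1$ and $p_j\sum_i x_{ij}=p_j^a$;
\item[(E2)] every buyer satisfies $\sum_jp_jx_{ij}\le m_i^a$ and $(1-\eps)u_i^*\le\sum_ju_{ij}x_{ij}\le c_i$.
\end{enumerate}
For $\eps=0$ we speak of an \emph{(exact) equilibrium}.
\end{definition}

Exact equilibria are called thrifty and modest in~\cite{GHM}. We write $f_{ij}=p_jx_{ij}$ for the money flow. If all prices are positive, then $\rho_{ij}=\lambda_iu_{ij}/p_j$ is at most $1$. Multiplying the lower bound in (E2) by $\lambda_i$ gives
\begin{equation}\label{eq:loss}
\Big(m_i^a-\sum_jf_{ij}\Big)+\sum_j(1-\rho_{ij})f_{ij}\le\eps m_i^a ,
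\end{equation}
and every term on the left is nonnegative.

A market is \emph{money clearing} if the total budget of each set of buyers is at most the total earning cap of the goods that at least one of them values.

\begin{theorem}[\cite{GHM}]\label{thm:exist}
Every money-clearing market has an exact equilibrium.
\end{theorem}

\paragraph{Coupled Programs}
A differentiable function $F:\mathbb R\to\mathbb R$ is \emph{$b$-smooth} if $|F(0)|,|F'(0)|\le2^b$ and $F'$ is $2^b$-Lipschitz. An \emph{evaluator} for $F$ is a deterministic algorithm that maps a rational $x$ to the exact value $F(x)$, which must be rational. A \emph{coupled program} has variables $x_v\in[0,1]$ and an objective
\[
\Psi(x)=\sum_vF_v(x_v)-\sum_{\{u,v\}}\gamma_{uv}x_ux_v .
\]
Here the second sum is over pairs of distinct variables, the $\gamma_{uv}\ge0$ are rational, and the $F_v$ are $b$-smooth and given by evaluators. The \emph{size} of the program counts $b$, the encoding of the data, and the running times of the evaluators on inputs of $O(b)$ bits. A point $x$ of the unit cube is \emph{$\eta$-stationary} if $\partial_v\Psi(x)\le\eta$ whenever $x_v>0$, and $\partial_v\Psi(x)\ge-\eta$ whenever $x_v<1$.

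We use the function $\mathrm{hat}(x)=\max(0,1-|x|)$ and the quadratic B-spline $\psi(x)=\int_{x-1/2}^{x+1/2}\mathrm{hat}$. The spline vanishes outside $[-\frac32,\frac32]$, and $\psi'(x)=\mathrm{hat}(x+\frac12)-\mathrm{hat}(x-\frac12)$ is $2$-Lipschitz.

\paragraph{Sink-of-Verifiable-Line (SVL)}
An instance consists of a length $T\ge2$ in binary, a state $a_0\in\{0,\dots,2^h-1\}$, and Boolean circuits $\Succ$ and $\Ver$. The $h$-bit states $a_{t+1}=\Succ(t,a_t)$ form the line. It is promised that, for $0\le t\le T$, we have $\Ver(t,a)=1$ if and only if $a=a_t$. The task is to find $a_T$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] No bounded-error algorithm decides 3-SAT on $s$ variables in time $2^{o(s)}$.
\item[(ii)] There are an indistinguishability obfuscator for circuits and an injective one-way function, both subexponentially secure.
\end{enumerate}
\end{assumption}
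The terms in (ii) are defined in the appendix. Among our results on markets, only Corollary~\ref{cor:main} uses this assumption.

\section{Computing Approximate Equilibria}\label{sec:fptas}

\subsection{Sufficient Prices}

Fix $\eps\in(0,1)$ and put
\[
q=1+\frac1{\lceil2(n+m+1)/\eps\rceil},\qquad \theta=q^{-2(n+m)-1},\qquad \Lambda=4U .
\]
Round each positive $u_{ij}$ up to a power $\tilde u_{ij}$ of $q$, so that $1\le\tilde u_{ij}\le\Lambda/q$. A \emph{grid vector} is a price vector whose entries are integer powers of $q$. At a grid vector, let $\tilde\lambda_i=\min\{p_j/\tilde u_{ij}:u_{ij}>0\}$, and let $D_i$ be the set of goods attaining the minimum. The \emph{reduced budget} of buyer $i$ is $\tm_i=\theta\min(m_i,c_i\tilde\lambda_i)$.

A set $S\subseteq G$ is \emph{overdemanded} if $\sum_{i:D_i\subseteq S}\tm_i>\sum_{j\in S}p_j^a$. A grid vector is \emph{sufficient} if no set is overdemanded. By max-flow min-cut, this means that every buyer $i$ can spend $\tm_i$ within $D_i$ while every good $j$ receives at most $p^a_j$.

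A partition $G=G_-\cup G_+$, with one part possibly empty, is a \emph{gap} if every price in $G_+$ exceeds $\Lambda$ times every price in $G_-$. A buyer who values some good in $G_-$ then has $D_i\subseteq G_-$. Moreover, no set $D_i$ changes if we multiply the prices in $G_-$ by $q$, or if we divide those in $G_+$ by $q$.

We need the sensitivity theorem of Cook, Gerards, Schrijver and Tardos~\cite{CGST86} in the following form. Let $A$ be totally unimodular with $k$ columns, and let $\min\{cy:Ay\le r\}$ and $\min\{cy:Ay\le r'\}$ be finite. Then every optimum of the first program is within $\ell_\infty$-distance $k\|r-r'\|_\infty$ of an optimum of the second.

\begin{lemma}\label{lem:sufficient}
If the market has an exact equilibrium, then it has a sufficient grid vector with entries in $[\Lambda^{-m},\Lambda^m]$.
\end{lemma}

\begin{proof}
\emph{Positive prices.} We first find positive prices $p$ and a flow on MBB edges in which each buyer spends $m_i^a$ and each good receives at most $p_j^a$. Take an equilibrium. Let $G_0$ be its goods of price zero, and let $B_0$ be the buyers who value one of them. Each $i\in B_0$ spends nothing and gets utility $c_i$ from $G_0$.

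Among the allocations of $G_0$ to $B_0$ that give each $i$ linear utility at least $c_i$, choose one with the largest total linear utility. By LP duality there are weights $\omega_i\ge1$ for which it maximizes $\sum\omega_iu_{ij}x_{ij}$ over all allocations of $G_0$ to $B_0$. Give $j\in G_0$ the price $\zeta\max_i\omega_iu_{ij}$. If $\zeta>0$ is small, then each $i\in B_0$ has $\lambda_i=\zeta\omega_i\le m_i/c_i$ and holds only MBB goods, and the new prices are below the earning caps. Scale the bundle of each $i\in B_0$ down to utility $c_i$. This gives the required flow.

\emph{Rounding.} Let $e_j\le p_j^a$ be the money received by good $j$. By complementary slackness, $(y,\pi)=(\log_q\lambda,\log_qp)$ is optimal for
\[
\min\ \sum_je_j\pi_j-\sum_im_i^ay_i\qquad\text{subject to}\qquad y_i-\pi_j\le-\log_qu_{ij}\quad(u_{ij}>0).
\]
Replace $u$ by $\tilde u$ in the constraints. The program and its dual remain feasible, so the new program has an optimum within distance $n+m$. Round all its coordinates up and add $n+m$ to each. The right-hand sides are integers, so feasibility is preserved and tight constraints stay tight. We obtain an integral optimum $(y',\pi')$ with $q^{\pi'_j}\ge p_j$ and $\theta q^{y'_i}\le\lambda_i$.

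A dual optimum is a flow on tight edges in which buyer $i$ spends $m^a_i>0$ and good $j$ receives $e_j$. Hence at the grid vector $q^{\pi'}$ we have $\tilde\lambda_i=q^{y_i'}$, and buyer $i$ uses only $D_i$. Her reduced budget is at most what she spends, and no active price has decreased. The vector is therefore sufficient.

\emph{Range.} Suppose that some price exceeds $\Lambda^m$. Then there is a gap in which $G_+$ is nonempty and has only prices above $\Lambda$. Dividing these prices by $q$ changes no active price and raises no $\tm_i$. Suppose next that some price is below $\Lambda^{-m}$. Then there is a gap in which $G_-$ is nonempty and has only prices below $1/\Lambda$. Multiplying these by $q$ multiplies their active prices by $q$. It multiplies $\tm_i$ by at most $q$ if $D_i\subseteq G_-$, and leaves the other buyers alone. Both operations preserve sufficiency and decrease the integer $\sum_j|\log_qp_j|$. Repeating them proves the lemma.
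\end{proof}

\subsection{Algorithm and Analysis}

Let $p_{\min}$ be the largest power of $q$ that is at most $\Lambda^{-m}$. A good is \emph{raised} if its price exceeds $p_{\min}$.

\begin{algorithm}[ht]
\caption{Ascending prices}\label{alg}
\DontPrintSemicolon
$p_j\leftarrow p_{\min}$ for all $j\in G$\;
\While{some set is overdemanded}{
 choose an inclusion-minimal overdemanded set $S$ and multiply its prices by $q$\;
 \lIf{some price exceeds $\Lambda^m$}{\Return ``no equilibrium''}
}
\Return the approximate equilibrium of Lemma~\ref{lem:output}\;
\end{algorithm}

\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg} maintains the following invariants.
\begin{enumerate}
\item[(a)] $p\le p'$ for every sufficient grid vector $p'$ whose entries are at least $p_{\min}$.
\item[(b)] $\sum_{j\in R}p_j^a\le q\sum_{i:D_i\cap R\ne\emptyset}\tm_i$ for every set $R$ of raised goods.
\end{enumerate}
\end{lemma}

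\begin{proof}
Both hold initially. Consider an iteration, just before the increase. For nonempty $R\subseteq S$, let $B_R=\{i:D_i\subseteq S,\ D_i\cap R\ne\emptyset\}$. Since $S$ is overdemanded and $S\setminus R$ is not,
\begin{equation}\label{eq:minimal}
\sum_{i\in B_R}\tm_i>\sum_{j\in R}p_j^a .
\end{equation}
For (a), let $R=\{j\in S:p_j=p'_j\}$. At $p'$, every buyer in $B_R$ has the same $\tilde\lambda_i$ as at $p$ and demands only goods in $R$. If $R$ were nonempty, it would be overdemanded at $p'$ by~\eqref{eq:minimal}. So $qp_j\le p'_j$ for all $j\in S$.

For (b), note that all ratios $p_j/\tilde u_{ij}$ are powers of $q$. Hence a buyer with $D_i\subseteq S$ loses no member of $D_i$ in the increase. Every other buyer keeps $D_i\setminus S$. No $\tm_i$ decreases, and active prices in $S$ grow by a factor of at most $q$. Now apply~\eqref{eq:minimal} to $R\cap S$ and the old invariant to $R\setminus S$. The two sets of buyers involved are disjoint, so the bounds add up to (b).
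\end{proof}

\begin{lemma}\label{lem:output}
If the loop ends at sufficient prices, then an $\eps$-approximate equilibrium can be computed from them in polynomial time.
\end{lemma}

\begin{proof}
By invariant (b), there is a flow on the edges $j\in D_i$ in which each raised good receives $p_j^a/q$, the other goods receive nothing, and buyer $i$ spends at most $\tm_i$. Augment it to a maximum flow, with capacities $\tm_i$ at the buyers and $p^a_j$ at the goods. Augmenting paths never reduce the inflow of a good, and by sufficiency every buyer ends up spending $\tm_i$. Scale the flow into each raised good up to $p_j^a$, and put $x_{ij}=f_{ij}/p_j$.

We have $\tilde\lambda_i\le\lambda_i$. Buyer $i$ spends at most $q\tm_i\le m_i^a$, so her linear utility is at most $c_i$. It is at least
\[
\frac{\tm_i}{q\tilde\lambda_i}\ge\frac\theta q\,u_i^*=q^{-2(n+m+1)}u_i^*\ge(1-\eps)u_i^* .
\]
Thus (E2) holds, no good is overallocated, and (E1) holds for the raised goods.

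If some good is not raised, there is a gap in which $G_-$ contains all such goods and has prices at most $\Lambda^{m-1}p_{\min}\le1/\Lambda$. A buyer who values a good in $G_-$ buys only from $G_-$ and has $u_i^*=c_i$. Set all prices in $G_-$ to zero and keep $x$. These buyers now spend nothing and still have $u_i^*=c_i$. The other buyers are unaffected, and (E1) holds for every good.
\end{proof}

\begin{theorem}\label{thm:fptas}
For every market and every $\eps\in(0,1)$, Algorithm~\ref{alg} returns an $\eps$-approximate equilibrium or correctly reports that no exact equilibrium exists. It runs in time polynomial in $n$, $m$, $\log U$ and $1/\eps$.
\end{theorem}

\begin{proof}
If an equilibrium exists, then no price exceeds $\Lambda^m$, by Lemmas~\ref{lem:sufficient} and~\ref{lem:inv}(a). Correctness follows from Lemma~\ref{lem:output}. There are $O(m^2(n+m)\eps^{-1}\log\Lambda)$ iterations, and all numbers have polynomial length. One maximum flow computation decides whether a given set has an overdemanded subset. Starting with $G$ and deleting goods as long as this property survives yields a minimal overdemanded set.
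\end{proof}

By Theorem~\ref{thm:exist}, the algorithm always returns an approximate equilibrium when the market is money clearing.

\section{Hardness of Exact Equilibria}

\subsection{Networks}\label{sec:networks}

A \emph{network} is a connected multigraph with two terminals $s$ and $t$. Given real labels $\pi_v$ on the nodes, an edge $e=(u,v)$ costs
\[
w_e\,|\pi_u-\pi_v-\ell_e|+r_e(\pi_u-\pi_v)+\text{const},
\]
with rational coefficients and $w_e\ge0$. The \emph{value} $g(z)$ is the least total cost subject to $\pi_s-\pi_t=z$. It is finite for all networks below. It is convex and piecewise linear, with Lipschitz constant at most $\sum_e(w_e+|r_e|)$. An edge is \emph{tight} if $\pi_u-\pi_v=\ell_e$, and a network is \emph{integral} if all $\ell_e$ are integers. We use three facts.

\begin{enumerate}
\item[(N1)] \emph{For given terminal labels, some optimal labeling has $|\pi_v|\le\max(|\pi_s|,|\pi_t|)+\sum_e|\ell_e|$ for all $v$.} Indeed, a component of tight edges without a terminal can be shifted at no cost until another edge becomes tight.

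\item[(N2)] \emph{The value of an integral network is affine between consecutive integers, and at integers it is attained by integer labels.} To see this, replace every $\pi_v$ by $\lfloor\pi_v+\omega\rfloor$, for one uniformly random $\omega\in[0,1)$. Each difference of labels is rounded to a neighboring integer with the correct mean, so expected edge costs are unchanged.

\item[(N3)] \emph{Values are closed under sums, infimal convolutions, addition of affine functions, and $g(z)\mapsto\alpha g(\beta z+\gamma)$ for $\alpha>0$ and $\beta\ne0$. If $g$ is nondecreasing on $[0,\infty)$, then its \emph{fold} $g(|z|)$ is also a value.} Sums and infimal convolutions are parallel and series compositions. The next two operations add an edge or change coefficients. For the fold, take new terminals $s',t'$ and add four edges of total cost
\[
W\big[(\pi_{s'}-\pi_s)^++(\pi_{t'}-\pi_s)^++(\pi_t-\pi_{s'})^++(\pi_t-\pi_{t'})^+\big],
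\]
where $W$ is the Lipschitz bound. It is then optimal to take $\pi_s=\max(\pi_{s'},\pi_{t'})$ and $\pi_t=\min(\pi_{s'},\pi_{t'})$. All operations preserve integrality, provided that $\beta=\pm1$ and $\gamma\in\mathbb Z$.
\end{enumerate}

Let $\Delta_i(k)$ be the distance from $k$ to the nearest multiple of $2^{i+1}$.

\begin{lemma}\label{lem:square}
For $0\le i\le b$ and $\sigma\in\{-1,0,1\}$, one can construct in time $\poly(b)$ an integral network with $g(k)=k^2+\sigma\Delta_i(k)$ for all integers $|k|\le2^b$.
\end{lemma}

\begin{proof}
Suppose that an integral network has $g(k)=k^2+\omega(k)$ for $k=0,\dots,c$, where $|\omega(k+1)-\omega(k)|\le1$. Then $g_1(z)=g(c-z)+2cz-c^2$ equals $k^2+\omega(c-k)$ at these integers. It is convex and affine on $[0,1]$, and $g_1(1)\ge g_1(0)$. So it can be folded. The value $g_1(|z-c|)+2cz-c^2$ equals $k^2+\omega(c-|k-c|)$ for $k=0,\dots,2c$. Thus we can double the range by reflecting $\omega$.

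Start with $g(z)=z$ and $c=1$. When $c=2^i$, add $\sigma z$. Continue until $c=2^b$, using that $\Delta_i$ is symmetric about every multiple of $2^i$. A last fold covers negative $k$. Each step adds $O(1)$ edges, and all coefficients have $O(b)$ bits.
\end{proof}

For $\sigma=0$, the subgradients of $\frac12\delta^2g(z/\delta)$ are within $\delta$ of $z$ when $|z|<\delta2^b$. We call this network a \emph{spring} of precision $\delta$.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit computing $\Phi:\{0,\dots,2^b-1\}\to\mathbb Z$, one can construct in polynomial time a positive integer $M$ and an integral network with $g(k)=Mk^2+\Phi(k)$ on this domain. Any larger integer $M$ can be used as well.
\end{lemma}

\begin{proof}
After adding a constant we may assume $\Phi\ge0$. Write $k<2^{b-1}$ with bits $k_0,\dots,k_{b-1}$, so that $k_{b-1}=0$ is available as a constant. Take a circuit of negations and three-input majority gates that computes both $\Phi(2k)$ and $\Phi(2k+1)$ from these bits. For $\rho\in\{0,1\}$ we build an integral network whose value at integers $0\le z\le2^b$ is
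\[
g_\rho(z)=\begin{cases}M'z^2&\text{if }z=2k,\\ M'z^2+C'+\Phi(2k+\rho)&\text{if }z=2k+1,\end{cases}
\]
with $M'$ and $C'$ independent of $\rho$. Then $g_1(z)+g_0(z+1)$ equals $2M'z^2+\Phi(z)$ up to an affine function, as required. Adding a multiple of the network for $k^2$ increases $M$.

Put $\pi_t=0$ and $\pi_s=z$. By (N2) we consider only integer labels. Nodes will represent truth values. The \emph{intended label} of such a node is $k$ if $z=2k$, and is $k$ plus its truth value if $z=2k+1$.

\emph{Inputs.} For each bit $i$ and each $\sigma=\pm1$, join a new node to $t$ and to $s$ by networks from Lemma~\ref{lem:square}, with range $2^{b+2}$. We choose them so that the cost of a label $y$ is convex and equals
\[
y^2+\sigma\Delta_i(y)+(z-y)^2
\]
at the integers $k-1\le y\le k+2$. For even $z$ the unique minimizer is $k$. For odd $z$, the quadratic part is minimal at both $k$ and $k+1$, and $\Delta_i(k+1)-\Delta_i(k)=1-2k_i$. So the minimizer is $k+k_i$ for $\sigma=1$ and $k+1-k_i$ for $\sigma=-1$. The two nodes represent $k_i$ and its negation. Their minimum costs sum to $4k^2$ for even $z$ and to $2k^2+2(k+1)^2-1$ for odd $z$. Both numbers equal $z^2$.

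\emph{Gates.} Each input of a majority gate has two nodes, for its value and its negation. For each of the eight ways to select one node per input, add a node of cost $|y-y_1|+|y-y_2|+|y-y_3|$, where $y_1,y_2,y_3$ are the selected labels. The minimizer is the median, so this node represents the majority of the selected values. Two of the eight nodes represent the gate and its negation. At the intended labels, the eight costs sum to $0$ for even $z$ and to $6$ for odd $z$.

\emph{Outputs.} Add the cost $\sum_j2^j|y_j-y_*|$. Here $y_j$ is the label for bit $j$ of $\Phi(2k+\rho)$, and $y_*$ is the label for $k_{b-1}$.

Order the gates topologically, followed by the output edges. Working backwards, multiply the costs of each gate by an integer larger than the total weight of all later edges. Finally multiply all input costs by one integer larger than the total weight of the gate and output edges. These multipliers have polynomial length and can be taken independent of $\rho$.

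Suppose that all nodes before a given node have their intended labels, while this node is off by $D$. Its own cost, before weighting, is then at least $D$ above its minimum. Correcting its label therefore does not increase the total cost. So the intended labeling is optimal, and its cost has the claimed form.
\end{proof}

The value in Lemma~\ref{lem:circuit} has large kinks at the integers, which a quadratic cannot cancel. We remove them by interleaving two copies.

\begin{lemma}\label{lem:smooth}
Let $F$ be $b$-smooth with an evaluator. One can construct a number $M\ge1$ and a network whose subgradients at every $x\in[-2,2]$ are within $2^{-b}$ of $Mx+F'(x)$. The time is polynomial in $b$ and in the evaluator's description and running time on $O(b)$-bit inputs.
\end{lemma}

\begin{proof}
Let $K=2^{2b+4}$ and $\Phi(k)=\lfloor K^2F(k/K)\rfloor$. After a shift and a scaling, Lemma~\ref{lem:circuit} gives an integral network with $g_0(k)=k^2/2+\delta\Phi(k)$ for $|k|\le4K$. We take $0<\delta\le\frac12$ so small that all the slopes $\delta(\Phi(k+1)-\Phi(k))$ lie in $[-1,1]$. Put this network in series with a spring of precision $\delta$ on $[-8K,8K]$. Both values are bounded below, so the resulting value $g_1$ is finite.

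Let $Q$ be the piecewise linear interpolation of $k^2/2$ on $\mathbb Z$. Let $S(z)$ be the unique $f$ with $f\in\partial Q(z-f)$. Explicitly, $S(z)=z-k$ on $[2k-\frac12,2k+\frac12]$ and $S(z)=k+\frac12$ on $[2k+\frac12,2k+\frac32]$. So $S$ has slopes $0$ and $1$, and
\begin{equation}\label{eq:interleave}
S(z)+S(z+1)=z+\tfrac12 .
\end{equation}

Fix $x\in[-2,2]$, let $z\in\{2Kx,2Kx+1\}$, and let $f\in\partial g_1(z)$. For some $y$, the number $f$ is a subgradient of $g_0$ at $y$ and of the spring at $z-y$. If $y>3K$, monotonicity of subgradients gives $3K-2\le f\le K+2$, which is false. By symmetry $|y|\le3K$. It follows that $|f-y|\le\frac32$ and $|y+f-z|\le\delta$, and hence $|y-Kx|\le\frac32$.

We have $f-\phi\in\partial Q(y)$, where $\phi$ is a convex combination of the slopes $\delta(\Phi(k+1)-\Phi(k))$ with $y\in[k,k+1]$. In other words, $f=\phi+S(y+f-\phi)$. By the mean value theorem, $\phi$ is within $4\delta2^b$ of $\phi_0=\delta KF'(x)$. The expression $\phi+S(z-\phi)$ is $1$-Lipschitz in $\phi$ and in $z$. Thus
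\[
|f-\phi_0-S(z-\phi_0)|\le5\delta2^b .
\]
By~\eqref{eq:interleave}, the subgradients for the two choices of $z$ sum to $2Kx+\frac12+\phi_0$, up to an error of $10\delta2^b$. Hence the subgradients of
\[
g(x)=\frac{g_1(2Kx)+g_1(2Kx+1)-Kx}{2\delta K^2}
\]
are within $10\cdot2^b/K<2^{-b}$ of $(2/\delta)x+F'(x)$.
\end{proof}

\subsection{From Networks to Markets}\label{sec:market}

Fix a coupled program $\Psi$ with $b$-smooth functions, and let $\eta=2^{-b}$. Take a \emph{ground node} $0$ and one \emph{main node} per variable. Between each main node $v$ and $0$, place a network from Lemma~\ref{lem:smooth} whose subgradients approximate $M_vz+F_v'(z)$. Between main nodes with $\gamma_{uv}>0$, place a scaled spring whose subgradients approximate $\gamma_{uv}z$. We call these functions the \emph{targets}. Choose the precisions so that, on $[-2,2]$, the errors of the networks at any main node sum to at most $\eta/2$. With $A_v=M_v+\sum_u\gamma_{uv}\ge1$ we have
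\begin{equation}\label{eq:gradient}
\partial_v\Psi(x)=\big(M_vx_v+F_v'(x_v)\big)+\sum_u\gamma_{uv}(x_v-x_u)-A_vx_v .
\end{equation}

The other nodes of the networks are \emph{inner nodes}, and for them $A_v=0$. Each node $v\ne0$ gets an interval $[\alpha_v,\beta_v]$. For inner nodes it is $[-R,R]$, where $R=3+\sum_e|\ell_e|$. For main nodes it is $[0,\beta_v]$ with $\beta_v\in[0,1]$. Unless stated otherwise, $\beta_v=1$.

\paragraph{The Market}
Let $\kappa>0$ be small, and put $\eps=\kappa^4$ and $W=3\kappa^{-1}\sum_vA_v$. There is one good per node. For $v\ne0$ its earning cap is
\[
d_v=W+A_v/\kappa+\sum_{e=(v,\cdot)}(w_e+r_e)+\sum_{e=(\cdot,v)}(w_e-r_e).
\]
The cap $d_0$ is a parameter. There are four kinds of buyers.
\begin{itemize}
\item The \emph{anchor buyer} has budget $\kappa^{-3}$ and value $1$ for good $0$.
\item Each edge $e=(u,v)$ with $w_e>0$ has an \emph{edge buyer} with budget $2w_e$, value $1+\kappa\ell_e$ for $u$, and value $1$ for $v$.
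\item Each node $v\ne0$ has two \emph{wall buyers}, with budget $W$ each. Both have value $1$ for good $0$. Their values for $v$ are $1+\kappa\alpha_v$ and $1+\kappa\beta_v$.
\item Each main node $v$ has a \emph{capped buyer} with budget $2A_v/\kappa$, value $1$ for $v$, and utility cap $A_v\kappa^2$.
\end{itemize}
A buyer with no value for good $0$ so far gets value $\frac12$ for it. All other values are zero. Each buyer of the first three kinds has a utility cap of three times the sum of her values. If $d_0$ exceeds the total budget, then the market is money clearing, because everyone values good $0$.

In this and the next subsection, $O(\cdot)$ refers to $\kappa\to0$. The hidden constants depend only on $b$, the $A_v$, the $\gamma_{uv}$ and the networks. They are at most exponential in a polynomial of the size of the program. So all statements for small $\kappa$ hold with a power of two of polynomial length, and we fix such a $\kappa$.

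\begin{lemma}\label{lem:market}
In every $\eps$-approximate equilibrium all prices are positive. Define $\pi_v$ by $p_v=p_0(1+\kappa\pi_v)$. Let $W+\nu_v$ be the money spent on $v$ by its wall buyers. For a main node, let $A_v/\kappa+A_v\pi_v+\mu_v$ be the money spent on $v$ by its capped buyer. Then every node $v\ne0$ satisfies (a) and (b), and every main node satisfies (c) and (d).
\begin{enumerate}
\item[(a)] $\alpha_v-\kappa\le\pi_v\le\beta_v+\kappa$, and good $v$ earns exactly $d_v$.
\item[(b)] $\nu_v\le O(\kappa)$ if $\pi_v\ge\alpha_v+\kappa$, and $\nu_v\ge-O(\kappa)$ if $\pi_v\le\beta_v-\kappa$.
\item[(c)] $\mu_v\ge-O(\kappa)$. If $d_0$ exceeds the total budget, then also $\mu_v\le O(\kappa)$.
\item[(d)] $|\partial_v\Psi(\pi)-\nu_v-\mu_v|\le\eta/2+O(\sqrt\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A buyer of the first three kinds gets utility at most $c_i/3$. By (E2) she has $u_i^*<c_i$, so $\lambda_i>0$ and $m_i^a=m_i$. Every good is valued by such a buyer, so all prices are positive and~\eqref{eq:loss} applies. The anchor buyer ensures that $p_0\ge(1-\eps)\kappa^{-3}$.

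\emph{Wall buyers.} Consider a wall buyer with threshold $\omega\in\{\alpha_v,\beta_v\}$. She prefers $v$ to $0$ if $\pi_v<\omega$, and she prefers $0$ if $\pi_v>\omega$. If $|\pi_v-\omega|\ge\kappa$, her worse good has $\rho\le1-\kappa^2/2$. By~\eqref{eq:loss} she then spends all but $2\eps W/\kappa^2=O(\kappa)$ on her better good. This proves (b).

Note that $d_v=W+A_v/\kappa+O(1)$. If $\pi_v<\alpha_v-\kappa$, then good $v$ earns at least $2W-O(\kappa)>d_v$. If $\pi_v>\beta_v+\kappa$, it earns at most $2A_v/\kappa+O(1)<d_v$, although $p_v>p_0>d_v$. Both cases contradict (E1). Hence $\pi_v$ lies in the stated range, and $p_v\ge p_0/2>d_v$. This proves (a).

\emph{Capped buyers.} The capped buyer of $v$ has $\lambda_i=p_v$ and active budget
\[
\min\big(2A_v/\kappa,\ A_v\kappa^2p_0(1+\kappa\pi_v)\big).
\]
For her, good $0$ has $\rho\le\frac23$. So she spends at least a $(1-3\eps)$ fraction of this amount on $v$. The lower bound on $p_0$ gives $\mu_v\ge-O(\kappa)$. If $d_0$ exceeds the total budget, then $p_0$ equals the money spent on good $0$. In that case $p_0\le\kappa^{-3}+O(1/\kappa)$, and $\mu_v\le O(\kappa)$. This proves (c).

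\emph{Edge buyers.} Let $e=(u,v)$ and $z_e=\pi_u-\pi_v-\ell_e$. Write the money that the buyer of $e$ spends on $u$ as $w_e(1-\sigma_e)$, with $\sigma_e\in[-1,1]$. (If $w_e=0$, put $\sigma_e=0$.) By~\eqref{eq:loss}, she spends $w_e(1+\sigma_e)-O(\eps)$ on $v$. Her bang-per-buck for $u$, divided by that for $v$, is
\[
\frac{(1+\kappa\ell_e)(1+\kappa\pi_v)}{1+\kappa\pi_u}=1-\kappa z_e+O(\kappa^2).
\]
Applying~\eqref{eq:loss} to good $u$ if $z_e>0$, and to good $v$ if $z_e<0$, gives
\begin{equation}\label{eq:subgradient}
w_e|z_e|\le w_e\sigma_ez_e+O(\kappa).
\end{equation}

\emph{Balance.} In each edge cost, replace $|z_e|$ by $\sigma_ez_e$. This yields an affine function of the labels that is nowhere above the cost. By~\eqref{eq:subgradient} it is within $O(\kappa)$ of the cost at $\pi$. Let $y_v$ be the coefficient of $\pi_v$ in the sum of these functions:
\[
y_v=\sum_{e=(v,\cdot)}(w_e\sigma_e+r_e)-\sum_{e=(\cdot,v)}(w_e\sigma_e+r_e).
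\]
Put $\mu_v=0$ for inner nodes. Since good $v\neq0$ earns $d_v$, we get
\begin{equation}\label{eq:balance}
y_v-A_v\pi_v=\nu_v+\mu_v+O(\kappa).
\end{equation}
For an inner node, \eqref{eq:balance} and (b) imply that $y_v(\pi'_v-\pi_v)\ge-O(\kappa)$ whenever $|\pi'_v|\le R-1$.

Now consider one network, with value $g$ and terminals $s,t$. Let $\bar y_s$ and $\bar y_t$ be the contributions of its edges to $y_s$ and $y_t$. For any $\pi'_s,\pi'_t\in[-2,2]$, (N1) provides an optimal labeling $\pi'$ with inner labels in $[-R+1,R-1]$. Evaluating the affine lower bound at $\pi'$ gives
\[
g(\pi'_s-\pi'_t)\ge g(\pi_s-\pi_t)+\bar y_s(\pi'_s-\pi_s)+\bar y_t(\pi'_t-\pi_t)-O(\kappa).
\]
Move one terminal at a time by $\pm\sqrt\kappa$. Up to $O(\sqrt\kappa)$, both $\bar y_s$ and $-\bar y_t$ lie between the backward and forward difference quotients of $g$ at $\pi_s-\pi_t$. The target is Lipschitz, so both numbers equal the target at $\pi_s-\pi_t$, up to the error of the network plus $O(\sqrt\kappa)$. Summing over the networks at $v$ and using~\eqref{eq:gradient} and~\eqref{eq:balance} proves (d).
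\end{proof}

\begin{corollary}\label{cor:simulate}
Given a coupled program with $b$-smooth functions, one can construct a money-clearing market and a rational $\eps>0$ in time polynomial in the size of the program. Each buyer values at most three goods. From any $\eps$-approximate equilibrium one can compute a $2^{-b}$-stationary point in polynomial time.
\end{corollary}

\begin{proof}
Let $d_0$ exceed the total budget. For each main node, put $x_v=0$ if $\pi_v<\kappa$, put $x_v=1$ if $\pi_v>1-\kappa$, and put $x_v=\pi_v$ otherwise. By Lemma~\ref{lem:market}(a) this changes the gradient by $O(\kappa)$. Parts (b)--(d) show that $x$ is $\eta$-stationary.
\end{proof}

\subsection{Deciding Existence}\label{sec:np}

\begin{theorem}\label{thm:np}
It is {\sf NP}-complete to decide whether a market has an exact equilibrium. For $\eps$ given in binary, it is {\sf NP}-hard to distinguish markets with an exact equilibrium from markets with no $\eps$-approximate equilibrium. Hardness holds even if only one buyer can reach her utility cap.
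\end{theorem}

\begin{proof}
For membership, guess the goods of price zero. A linear program checks whether they can give utility $c_i$ to every buyer who values one of them. For the remaining buyers and goods, guess the MBB edges and the term that attains each minimum in $m^a_i$ and $p_j^a$. The equilibrium conditions become linear in $(p,\lambda,f)$, with strict inequalities $p_j>0$, and can be tested in polynomial time.

For hardness, let $\varphi$ be a Boolean formula on $s$ variables, viewed as a function on $\{0,\dots,2^s-1\}$. Put $K=2^{s+3}$ and
\[
F(x)=-x+\sum_k\varphi(k)\,\psi(Kx-4k-2).
\]
The summands have disjoint supports in $[0,\frac12]$. So $F$ is $O(s)$-smooth and has a polynomial-time evaluator. Build the market of Section~\ref{sec:market} for $\Psi=F$, with $\eta\le\frac12$, and call its main node $1$. Let $\bar m$ be the total budget of all buyers except the capped one, and set
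\[
d_0=\bar m-\sum_{v\ne0}d_v+A_1/\kappa+\tfrac34A_1 .
\]

Suppose that this market has an $\eps$-approximate equilibrium. The total spending is at most $\sum_vd_v$, and it is at least $(1-\eps)\bar m+A_1/\kappa+A_1\pi_1+\mu_1$. Since $\eps\bar m=O(\kappa)$, Lemma~\ref{lem:market}(c) gives $\pi_1\le\frac34+O(\kappa)$. Parts (b)--(d) now give $F'(\pi_1)\ge-\frac12$. Hence $\varphi$ is satisfiable.

Conversely, let $\varphi(k)=1$ and $x^*=(4k+\frac32)/K$. Then $\kappa\le x^*\le\frac12$ and $F'(x^*)=K-1$. Modify the market by setting $\beta_1=x^*$ and raising $d_0$ above the total budget. By Theorem~\ref{thm:exist}, the modified market has an exact equilibrium. If $\pi_1\ge x^*$ in it, then Lemma~\ref{lem:market}(a) gives $F'(\pi_1)\ge K-1-O(\kappa)$, whereas (b)--(d) give $F'(\pi_1)\le\frac12$. So $\pi_1<x^*$.

The wall buyer with threshold $\beta_1$ therefore spends everything on good $1$. This remains her demand when $\beta_1$ is restored to $1$. Moreover, the price of good $0$ equals its earnings, which are
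\[
\bar m-\sum_{v\ne0}d_v+A_1/\kappa+A_1\pi_1+O(\kappa).
\]
This is below the original $d_0$. So the same prices and allocation form an exact equilibrium of the original market.
\end{proof}

Equilibria can be verified in polynomial time. Hence finding one is {\sf NP}-hard even under the promise that one exists.

\subsection{Money-Clearing Markets}\label{sec:svl}

Fix an SVL instance $\mathcal I$ with $h$-bit states. Extend the line, and both circuits, by setting $a_t=a_T$ for $t>T$. A \emph{$\tau$-jump} is an oracle call that takes a correct pair $(t,a_t)$ and returns $a_{t+\tau}$. A \emph{$\tau$-evaluator} is an evaluator that knows $\mathcal I$ and makes at most one $\tau$-jump. A $1$-evaluator needs no oracle, since it can use $\Succ$.

\begin{lemma}\label{lem:split}
There is an absolute integer constant $C\ge1$ with the following property. Let $L\ge2$ and $b\ge L(h+L)$, and let $F$ be $b$-smooth with an $L\tau$-evaluator. Then there are a rational $\Gamma\in[1,2^{Cb}]$ of length $O(b)$ and $Cb$-smooth functions $F_0,H_1,\dots,H_8$ such that:
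\begin{enumerate}
\item[(a)] If $x\in[0,1]$ and each $y_j\in[0,1]$ is $2^{-Cb}$-stationary for $y\mapsto H_j(y)-xy$, then
\[
\Big|F_0'(x)-\Gamma\sum_{j=1}^8y_j-F'(x)\Big|\le2^{-b-1}.
\]
\item[(b)] $F_0$ has a polynomial-time evaluator without jumps. Each $H_j$ has a $\tau$-evaluator that runs the evaluator of $F$ at most once, on an input of $O(b)$ bits, and does polynomial additional work.
\end{enumerate}
The construction is uniform in all parameters.
\end{lemma}

\begin{proof}
\emph{Sampling.} Let $K=2^{2b+4}$. For $-2\le k\le K+2$ put $\Phi(k)=\lfloor K^2F(k/K)\rfloor$, so that $|\Phi(k)|\le K^3$. Let $\tilde F(x)=K^{-2}\sum_k\Phi(k)\psi(Kx-k)$. For $x\in[0,1]$,
\[
\tilde F'(x)=\sum_k\frac{\Phi(k+1)-\Phi(k)}K\,\mathrm{hat}\big(Kx-k-\tfrac12\big).
\]
This is a convex combination of numbers within $(\frac32\cdot2^b+1)/K$ of $F'(x)$. Therefore
\begin{equation}\label{eq:sample}
|\tilde F'(x)-F'(x)|\le2^{-b-2}.
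\end{equation}

\emph{Nested intervals.} Put $\delta=2^{-h}/(64L^2)$. Then $\log(\delta^{-2L-1})=O(b)$. For $0\le i\le L$ let $\rho_i=2-i/(2L)$ and $I_i=[-\rho_i,\rho_i]$. Thus $I_0=[-2,2]$, and $I_L$ is the support of $\psi$.

For $1\le i\le L$, let $\chi_i$ be the even continuous function that equals $1$ on $I_i$, vanishes outside $I_{i-1}$, and is linear on each half of $[\rho_i,\rho_{i-1}]$, with value $-\frac12-4L\rho_i$ at the midpoint. This value is chosen so that $\int\chi_i=0$. The slopes of $\chi_i$ are at most $32L^2$ in absolute value.

Let $Y$ be the odd continuous function on $I_0$ with slope $\delta^{2L}$ on $I_L$ and slope $\delta^{2i}$ on $I_i\setminus I_{i+1}$ for $1\le i<L$. On $I_0\setminus I_1$ it has the constant slope that makes $Y(2)=2$. This last slope lies in $[1,4L]$.

\emph{Eight convex functions.} Fix $c\in\{0,1,2,3\}$ and $\sigma=\pm1$. The \emph{cells} $[k-2,k+2]$ with $k\equiv c\pmod 4$ cover $\mathbb R$. If $-2\le k\le K+2$, let $(t,a_t)$ be the pair from which the evaluator of $F$ jumps on input $k/K$. If it makes no jump, take $t=0$. Define the \emph{checkpoints} $z_i=a_{t+i\tau}$ for $0\le i\le L$, and put
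\[
Z_k(\xi)=\sigma\sum_{i=1}^L\delta^{2i-1}z_i\,\chi_i(\xi)-\delta^{2L+1}K^{-3}\Phi(k)\,\psi'(\xi).
\]
For all other $k$ put $Z_k=0$. Define $P=P_{c,\sigma}$ on each cell by
\[
P(k+\xi)=\frac{(k-2)^2}2+\int_{-2}^{\xi}\big(k+Y(\omega)+Z_k(\omega)\big)\,d\omega\qquad(\xi\in I_0).
\]
Both $Y$ and $Z_k$ have integral zero. So $P(X)=X^2/2$ and $P'(X)=X$ at both ends $X$ of each cell, and $P$ is continuously differentiable.

On $I_{i-1}\setminus I_i$, the only nonconstant term of $Z_k$ is the one with $\chi_i$. On $I_L$, it is the one with $\psi'$. By the choice of $\delta$, we have $|Z_k'|\le Y'/2$ in both cases. Hence $P'$ is increasing, with slopes in $[\delta^{2L}/2,6L]$, and it maps each cell onto itself. For $1\le i\le L$, a cell with $-2\le k\le K+2$ has two further properties.
\begin{enumerate}
\item[(P1)] If $\xi\notin I_i$, then $P(k+\xi)$ and $P'(k+\xi)$ are determined by $k,\xi,z_1,\dots,z_i$. Indeed, each remaining term of $Z_k$ is supported in $I_i$ and has integral zero.
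\item[(P2)] If $\xi\in I_i$, then
\[
\Big|P'(k+\xi)-k-\sigma\sum_{j=1}^i\delta^{2j-1}z_j\Big|\le2\delta^{2i}<\tfrac12\delta^{2i-1}.
\]
Indeed, the expression between the bars is increasing in $\xi$ and equals $Y(\pm\rho_i)$ at the ends of $I_i$.
\end{enumerate}

Rescale by putting $\hat P(x)=x/3+P(Kx)/(3K^2)$. The derivative $\hat P'$ has slopes in $[\delta^{2L}/6,2L]$. Since $|P'(X)-X|\le4$, it maps $[0,1]$ into $[0,1]$. Number the eight functions $\hat P_1,\dots,\hat P_8$, and let $\hat P^0_j$ be defined in the same way with all $Z_k=0$. Put
\[
\Gamma=\tfrac32K^3\delta^{-2L-1},\qquad F_0=\Gamma\sum_j\hat P_j^0,\qquad H_j(y)=\max_{x\in\mathbb R}\big(xy-\hat P_j(x)\big).
\]
The derivative $H_j'$ is the inverse of $\hat P'_j$, so its slopes lie in $[1/(2L),6\delta^{-2L}]$. The numbers $H_j(0)$ and $H_j'(0)$ are bounded by an absolute constant. Thus $F_0$ and all $H_j$ are $O(b)$-smooth.

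\emph{Proof of (a).} The checkpoint terms cancel between $\sigma=1$ and $\sigma=-1$, and each $k$ belongs to exactly one residue $c$. Therefore
\[
F_0-\Gamma\sum_j\hat P_j=\tilde F .
\]
The function $H_j(y)-xy$ is $\frac1{2L}$-strongly convex, and its minimizer $\hat P_j'(x)$ lies in $[0,1]$. Stationarity of $y_j$ thus implies $|y_j-\hat P'_j(x)|\le2L\cdot2^{-Cb}$. For large $C$ we have $16L\Gamma2^{-Cb}\le2^{-b-2}$. Together with~\eqref{eq:sample}, this proves (a).

\emph{Proof of (b).} The function $F_0$ is explicit. To evaluate $H_j(y)$, it suffices to solve $P'(X)=3Ky-K$ and to compute $P(X)$, because the maximum is attained at $x=X/K$. Since $P'$ preserves cells, the right-hand side tells us a cell that contains $X$. Write $X=k+\xi$. If $k\notin[-2,K+2]$, then $P$ is explicit on this cell.

Otherwise, run the evaluator of $F$ on $k/K$, and pause it when it asks for its jump. This reveals $t$ and $z_0$. For $i=1,\dots,L$ in turn, with $z_1,\dots,z_{i-1}$ known, compute the integer nearest to
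\[
\sigma\delta^{1-2i}\Big(3Ky-K-k-\sigma\sum_{j'=1}^{i-1}\delta^{2j'-1}z_{j'}\Big).
\]
Test it with $\Ver(t+i\tau,\cdot)$, rejecting it if it is not an $h$-bit state. If it passes, it equals $z_i$.

If the first failure occurs at $i$, then $\xi\notin I_i$ by (P2). One $\tau$-jump from $(t+(i-1)\tau,z_{i-1})$ gives $z_i$. By (P1), we now know $P$ on a part of the cell that contains $X$. If no test fails, then $z_L$ is the answer to the paused jump. We resume the evaluator of $F$, obtain $\Phi(k)$, and know $P$ on the whole cell. In both cases $P'$ has $O(L)$ linear pieces there, with rational coefficients of polynomial length. So we can compute $X$ and $P(X)$ exactly.
\end{proof}

\begin{theorem}\label{thm:svl}
Given an SVL instance $\mathcal I$ of length $T$, one can construct a money-clearing market and a rational $\eps>0$ in time $2^{O(\sqrt{\log T})}\poly(|\mathcal I|)$. Each buyer values at most three goods. The state $a_T$ can be computed in polynomial time from any $\eps$-approximate equilibrium, and in particular from any exact one.
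\end{theorem}

\begin{proof}
Let $d=\lceil\sqrt{\log_2T}\,\rceil$ and $L=2^d$, so that $L^d\ge T$. Put $b_i=C^iL(h+L)$. Take a complete $8$-ary tree of depth $d$. To each node $u$ at depth $i$ we attach a $b_i$-smooth function $F^u$ with an $L^{d-i}$-evaluator.

The root gets $\frac12(x-2^{-h}a_T)^2$, which is evaluated with one jump from $(0,a_0)$. At an internal node $u$, apply Lemma~\ref{lem:split} to $F^u$. Keep the resulting $F_0^u$ and $\Gamma_u$, and attach $H_1,\dots,H_8$ to the children. All positions on the line that occur in these evaluators are at most $L^d$. The leaves need no oracle.

Give the root weight $\omega=1$, and give each child of $u$ weight $\omega_u\Gamma_u$. Write $\bar u$ for the parent of $u$. Consider the coupled program
\[
\Psi(x)=\sum_{u\text{ internal}}\omega_uF_0^u(x_u)+\sum_{u\text{ leaf}}\omega_uF^u(x_u)-\sum_{u\ne\text{root}}\omega_ux_ux_{\bar u}.
\]
Let $x$ be $2^{-b_d-1}$-stationary, and put $x_{\bar u}=0$ for the root. We claim that, for every node $u$ at depth $i$, the number $x_u$ is $2^{-b_i}$-stationary for $y\mapsto F^u(y)-x_{\bar u}y$.

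For a leaf this is immediate, since $\omega_u\ge1$. For an internal node,
\[
\frac{\partial_u\Psi(x)}{\omega_u}=(F^u_0)'(x_u)-\Gamma_u\sum_{v\text{ child of }u}x_v-x_{\bar u}.
\]
By the claim for the children and Lemma~\ref{lem:split}(a), this is within $2^{-b_i-1}$ of $(F^u)'(x_u)-x_{\bar u}$. The claim follows by induction. At the root it gives $|x_{\rm root}-2^{-h}a_T|\le2^{-b_0}<2^{-h-1}$, so rounding recovers $a_T$.

It remains to bound the size. There are $O(8^d)$ variables. The weights have $O(db_d)$ bits, and the weighted functions are $O(db_d)$-smooth. An evaluation at a leaf runs the evaluator of each ancestor at most once, always on an input of $O(b_d)$ bits. So it takes time polynomial in $d$, $b_d$, $|\mathcal I|$ and its input length. Since $b_d=2^{O(d)}h$, the program has size $2^{O(d)}\poly(|\mathcal I|)$. Corollary~\ref{cor:simulate}, with $b=O(db_d)$ and $b>b_d$, completes the proof.
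\end{proof}

\begin{corollary}\label{cor:main}
Under Assumption~\ref{ass}, no bounded-error algorithm computes an exact equilibrium of every money-clearing market in time $N^{o(\log N)}$, where $N$ is the input length. The same holds for $\eps$-approximate equilibria when $\eps$ is part of the input and written in binary.
\end{corollary}

\begin{proof}
For an SVL instance of length $2^s$ and size $\poly(s)$, Theorem~\ref{thm:svl} gives $N=2^{O(\sqrt s)}$. Such an algorithm would solve the instance in time $2^{o(s)}$. This contradicts Lemma~\ref{lem:crypto}.
\end{proof}

\begin{remark}\rm
Theorem~\ref{thm:svl} also has consequences that involve no cryptography. Suppose that a circuit describes an orientation of the $s$-cube in which every face has a unique sink. The binary expansion of $t$ splits the vertices $0,\dots,t-1$ into at most $s$ faces. Let $a_t$ list their sinks. This list is unique and easy to verify. It is also easy to update, because the sink of a face is the sink of one of its two halves. So a polynomial-time algorithm for money-clearing markets would find the sink of the cube in time $2^{O(\sqrt s)}$ times a polynomial in the circuit size.
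\end{remark}

\section{Future Directions}\label{sec:future}

Our lower bound for money-clearing markets rests on the hardness of SVL, and this paper proves no matching upper bound. It would be interesting to have a completeness result. Is the problem as hard as finding a Tarski fixed point of an arbitrary monotone map given by a circuit? Our constructions also use budgets and caps of very different magnitudes. The markets that arise from Nash social welfare have all budgets and earning caps equal to one and satisfy $u_{ij}\le c_i$. Our reductions do not cover this special case.

\appendix
\section{Hard Instances of Sink-of-Verifiable-Line}

The argument here is the puncturing argument of Bitansky, Paneth and Rosen~\cite{BPR15}. To obtain the parameters that we need, we let a satisfying assignment make the first break in the line.

An \emph{indistinguishability obfuscator} is a randomized polynomial-time algorithm that turns a circuit into an equivalent circuit. Its outputs on two equivalent circuits of equal size must be computationally indistinguishable. A primitive with security parameter $\lambda$ is \emph{subexponentially secure} if, for some constant $c>0$ and all large $\lambda$, circuits of size $2^{\lambda^c}$ break it with advantage at most $2^{-\lambda^c}$. We use two standard facts, both of which preserve subexponential security.
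\begin{itemize}
\item One-way functions yield \emph{puncturable pseudorandom functions} $f_k$ (see~\cite{SW14}). For any point $t$, a punctured key evaluates $f_k$ everywhere except at $t$. Given this key, $f_k(t)$ is indistinguishable from a uniform string.
\item If $o$ is one-way and $r,r'$ are uniform, then $\langle r',r\rangle \bmod 2$ is indistinguishable from a uniform bit, given $o(r)$ and $r'$~\cite{GL89}.
\end{itemize}

\begin{lemma}\label{lem:crypto}
Under Assumption~\ref{ass}, there is a polynomial $Q$ such that no bounded-error algorithm solves all SVL instances of length $2^s$ and size at most $Q(s)$ in time $2^{o(s)}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a 3-CNF formula on $s$ variables, and let $T=2^s$. View $\varphi$ as a function on $\{0,\dots,T\}$ with $\varphi(T)=0$. Choose $\lambda=\poly(s)$ so that circuits of size $2^s$ have advantage at most $2^{-2s}$ against the obfuscator and in both facts above. Draw a puncturable function $f_k:\{0,\dots,T+1\}\to\{0,1\}^\lambda$. For $0\le t\le T$ define
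\[
D(t,a)=\begin{cases}f_k(t+1)&\text{if }a=f_k(t)\text{ and }\varphi(t)=0,\\ \bot&\text{otherwise.}\end{cases}
\]
All circuits below are padded to a common polynomial size. Let $\tilde D$ be an obfuscation of $D$. Form the instance with $a_0=f_k(0)$ and $\Succ=\tilde D$, in which $\Ver(t,a)=1$ if and only if $\tilde D(t,a)\ne\bot$. Its size is polynomial in $s$.

Run the supposed algorithm on this instance, and stop it at its time bound. Answer ``unsatisfiable'' if and only if it outputs some $a$ with $\Ver(T,a)=1$. If $\varphi$ is unsatisfiable, then the promise holds, and we give this answer with probability at least $\frac23$.

Suppose that $\varphi(u)=1$. For $u\le j\le T$, let $D_j$ agree with $D$, except that it outputs $\bot$ whenever $u\le t\le j$. Then $D_u$ is equivalent to $D$. With $D_T$ in place of $D$, we never answer ``unsatisfiable''. For $j<T$, the circuit $D_j$ uses $r=f_k(j+1)$ only in the test $a=r$ at $t=j+1$. We pass from $D_j$ to $D_{j+1}$ in five steps.
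\begin{enumerate}
\item Puncture the key at $j+1$, and store $r$ in the circuit.
\item Replace $r$ by a uniform string.
\item Replace the test $a=r$ by the tests $o(a)=o(r)$ and $\langle r',a\rangle\equiv\langle r',r\rangle \pmod 2$. Here $o$ is the injective one-way function and $r'$ is uniform. Store only $o(r)$, $r'$ and the bit.
\item Flip the stored bit. By injectivity, the two tests now never pass together.
\item Restore the key, and output $\bot$ at $t=j+1$.
\end{enumerate}
Steps 1, 3 and 5 preserve the function computed, so the obfuscator hides them. Steps 2 and 4 are hidden by the two facts above. The state $a_0$ can be computed from the punctured key, since $j+1\ge1$. Each step thus changes the probability of our answer by $O(2^{-2s})$, and there are $O(2^s)$ steps in total. So we answer ``unsatisfiable'' with probability $O(2^{-s})$. We have decided 3-SAT in time $2^{o(s)}$, contrary to Assumption~\ref{ass}(i).
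\end{proof}

\end{document}
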